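# Sharp bounds on the probability of generating invariably a finite simple group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garzoni and McKemmie proved that every nonabelian finite simple group has an element which invariably generates with at least a fixed positive proportion of the group. We show that, with finitely many exceptions, the proportion can be taken larger than $1/4$, and that $1/4$ is optimal. We also find the asymptotically optimal constant when $k$ elements are allowed, for every $k$. Finally, we prove that four random elements invariably generate any finite simple group with probability bounded away from zero, whereas three do not in classical groups of large rank. This settles the remaining case of small fields.

## 1. Introduction

Elements of a finite group $G$ *invariably generate* $G$ if they generate it however each is replaced by a conjugate. For $A\subseteq G$, let $\mathbf P_{\rm inv}(G,A)$ be the proportion of $y\in G$ which invariably generate $G$ with some element of $A$. Put
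$$\mathbf P_k(G)=\max_{|A|\le k}\mathbf P_{\rm inv}(G,A).$$
All simple groups below are finite and nonabelian.

Garzoni and McKemmie [GM, Theorem 1.1] proved that $\mathbf P_1(G)\ge\epsilon$ for every simple group $G$, with $\epsilon>0$ absolute and unspecified. For large groups their arguments give $0.07$. Our first result is the optimal value.

**Theorem 1.1.** *All but finitely many simple groups $G$ contain an element $x$ with $\mathbf P_{\rm inv}(G,x)>1/4$, and $1/4$ cannot be increased. More precisely:*

1. *if $G=\mathrm{Sp}_4(q)$ with $q\ge8$ even, then $1/4<\mathbf P_1(G)\le 1/4+O(1/q)$;*
2. *the other simple groups satisfy $\mathbf P_1(G)\ge 5/16-o(1)$ as $|G|\to\infty$, with equality for $\mathrm{Sp}_8(2^a)$.*

Exceptions do occur, since $\mathbf P_1(M_{12})=2/11$ (Remark 6.2). We do not determine the finite list of exceptions. Thus the best $\epsilon$ valid for every simple group remains unknown; it is at most $2/11$.

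Next we allow several elements. By [GM, Corollary 1.7], if $\mathbf P_{\rm inv}(G,G)\to1$ then already $\mathbf P_6(G)\to1$. It is shown there that four elements may be needed. We prove that six may be needed, and we find the best bound for each smaller number.

**Theorem 1.2.** *Let $G$ run through simple groups with $|G|\to\infty$.*

1. *Over all simple groups, $\liminf\mathbf P_k(G)=1/2$ for every $k\ge2$.*
2. *Along any sequence with $\mathbf P_{\rm inv}(G,G)\to1$ we have $\mathbf P_k(G)\ge c_k-o(1)$, where*
$$(c_1,\dots,c_6)=\left(\tfrac14,\ \tfrac12,\ \tfrac{53}{72},\ \tfrac{61}{72},\ \tfrac{23}{24},\ 1\right).$$
*Equality holds for $\mathrm{Sp}_4(2^a)$ if $k\le2$, and for $F_4(2^a)$ if $k\ge3$.*

For $G=\mathrm{Sp}_{2m}(q)$ with $q$ even and $m$ large, [GM] places $\mathbf P_{\rm inv}(G,G)$ between $1-6/q+o(1)$ and $1-1/(4q^3)$. We compute the limit.

**Theorem 1.3.** *Fix an even prime power $q$, let $G=\mathrm{Sp}_{2m}(q)$, and set*
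$$\rho(q)=\frac12\prod_{i\ge1}(1+q^{-i})^{-1}\prod_{j\ge1,\ j\equiv\pm2\ (5)}(1-q^{-j})^{-1}.$$
*As $m\to\infty$, we have $\mathbf P_1(G)\to\rho(q)$, while $\mathbf P_2(G)$ and $\mathbf P_{\rm inv}(G,G)$ tend to $2\rho(q)$.*

Here $\rho(2)=0.3234\ldots$, and $\rho(q)\ge e^{-1/3}/2>0.35$ for $q\ge4$.

In our last result all the elements are random.

**Theorem 1.4.**

1. *There is an absolute constant $c>0$ such that four random elements invariably generate any simple group with probability at least $c$.*
2. *Three random elements invariably generate a simple classical group of rank $r$ with probability tending to $0$ as $r\to\infty$, uniformly in the field.*

### 1.1. Context

Every simple group is invariably generated by two elements [GuM, KLS], and Theorems 1.1–1.3 are quantitative forms of this fact.

The analogue of Theorem 1.4 for symmetric and alternating groups is due to Pemantle–Peres–Rivin [PPR] and Eberhard–Ford–Green [EFG]. McKemmie [McK] treated classical groups over large fields, and bounded rank is covered by [GM, Theorem 1.4]. Small fields are left open in [GM], where part (2) is conjectured. Fulman and Guralnick [FG] have since proved part (2) for $\mathrm{SL}_n(q)$.

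### 1.2. Methods

We build on [GM], whose numbering we quote from the arXiv version. Discarding the least useful elements of a set gives
$$\mathbf P_k(G)\ge \tfrac k\ell\,\mathbf P_\ell(G)\qquad(k\le\ell).\tag{1}$$
Combined with [GM], this handles most families. The work lies in the remaining families and in the upper bounds.

In bounded rank we use the reduction to the Weyl group from [GM], but we must follow elements that are not semisimple. They give the strict inequality for $\mathrm{Sp}_4(q)$ and the constants for $F_4(q)$. In large rank we study the eigenspaces for $\pm1$.

For Theorem 1.4 we compare $G$ with its Weyl group, as in [McK]. Over small fields this comparison fails for short cycles. We merge them into the longest cycle, which distorts probabilities only by a bounded factor.

## 2. Groups of Lie type of bounded rank: preliminaries

In Sections 2–4, $X$ is a fixed simply connected simple algebraic group of rank at least $2$, with Weyl group $W$. We let $G=X_\sigma$ be a group of Lie type with large parameter $q$. Factoring out $Z(G)$ does not affect $\mathbf P_{\rm inv}$.

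Let $\mu$ be the uniform measure on the coset $\sigma W$, identified with $W$ in the untwisted case. Let $T_w$ be the $\sigma$-stable maximal torus of type $w$. For a closed $\sigma$-stable subgroup $K$ of maximal rank, let $W(K)$ be the set of $w$ such that $K^\circ$ contains a $G$-conjugate of $T_w$. For $x\in G$, define
$$H(x)=\sigma W\setminus\bigcup_K W(K),$$
where $K$ runs over such subgroups with $K_\sigma$ maximal in $G$ and $x\in K_\sigma$. We often write $x\in K$ when $x$ lies in a conjugate of $K_\sigma$.

**Theorem 2.1** ([GM, Theorem 3.10 and Lemma 3.12]). *Uniformly in $A\subseteq G$,*
$$\mathbf P_{\rm inv}(G,A)=\mu\Big(\bigcup_{x\in A}H(x)\Big)+O(1/q).$$

We recall how to find $W(K)$ for untwisted groups (see [GM, §3.4]). The map $\sigma$ permutes the roots of $T_w$ as $w$ does. A $w$-stable $p$-closed subsystem $\Psi$ defines a $\sigma$-stable subgroup $X(\Psi)\ge T_w$, whose maximal tori have the types in $W(\Psi)w$. A parabolic subgroup contains the types conjugate into the Weyl group of its Levi factor.

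In symplectic and orthogonal groups, types are signed partitions [GM, §5.3]. The *sign* of a type is the product of its signs. We write $d_m$ for the proportion of derangements in $S_m$.

## 3. Exceptional groups

### 3.1. $G_2(q)$ with $3\mid q$

**Lemma 3.1.** *If $3\mid q$, then $\mathbf P_1(G_2(q))\ge5/12+O(1/q)$.*

*Proof.* A regular unipotent element $x$ has order $9$. The nonparabolic maximal subgroups of maximal rank are $\mathrm{SL}_3(q).2$, $\mathrm{SU}_3(q).2$ and $(\mathrm{SL}_2(q)\circ\mathrm{SL}_2(q)).2$ [Kl, Theorem A]. None has elements of order $9$. So $H(x)$ contains the five nontrivial rotations in $W\cong D_{12}$. ∎

### 3.2. $F_4(q)$ with $q$ even

**Theorem 3.2.** *Let $G=F_4(q)$ with $q$ even. Then $\mathbf P_1(G)\ge4/9+O(1/q)$, and*
$$\mathbf P_k(G)=\frac{8k+29}{72}+O(1/q)\qquad(2\le k\le5).$$

In this subsection we measure subsets of $W$ in units of $1/72$.

The short roots split into three *frames*, each consisting of four orthogonal pairs. Each frame forms a system $B_4$ with the long roots. Dually, the long roots split into three frames, each forming a $2$-closed system $C_4$ with the short roots. The actions on short and on long frames give a surjection $(\pi,\pi'):W\to S_3\times S_3$.

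Partition $W$ into $W_0,W_a,W_b,W_3$, according as neither, only the first, only the second, or both of $\pi(w),\pi'(w)$ have order $3$. The measures are $32,16,16,8$.

Fix a subsystem $A_2\tilde A_2$, the tilde denoting short roots. Let $c,\tilde c$ be rotations of order $3$ and $r,\tilde r$ reflections in the two factors. By [Ca], the classes outside $W_0$ are as follows.

- $W_a$ consists of the classes $a_1,\dots,a_4$ of $\tilde c,\ \tilde cr,\ -\tilde cr,\ -\tilde c$, of measures $2,6,6,2$.
- $W_b$ consists of the classes $b_1,\dots,b_4$ of $c,\ c\tilde r,\ -c\tilde r,\ -c$, of measures $2,6,6,2$.
- $W_3$ consists of the classes $t_1,t_2$ of $c\tilde c,\ -c\tilde c$ and the Coxeter class $t_3$, of measures $1,1,6$.

The maximal subgroups of maximal rank are listed in [LSS]; see also [GM, §4.6]. Section 2 gives the following table.

| $K$ | Type | $W(K)\setminus W_0$ |
|---|---|---|
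| $B$; $C$ | $B_4$; $C_4$ | $W_b$; $W_a$ |
| $D$; $\tilde D$ | ${}^3D_4(q).3$, long; short | $W_a\cup W_3$; $W_b\cup W_3$ |
| $E$; $\tilde E$ | $\Omega_8^+(q).S_3$, long; short | $b_1,b_4$; $a_1,a_4$ |
| $R_+$ | $A_2\tilde A_2.2$, split | $a_1,a_2,b_1,b_2,t_1$ |
| $R_-$ | $A_2\tilde A_2.2$, unitary | $a_3,a_4,b_3,b_4,t_2$ |
| $P_1$; $P_4$ | parabolic, Levi $C_3$; $B_3$ | $a_1,a_3$; $b_1,b_3$ |
| $P_2$; $P_3$ | parabolic, Levi $A_1\tilde A_2$; $A_2\tilde A_1$ | $a_1,a_2$; $b_1,b_2$ |

Moreover $W(B)$ and $W(C)$ contain $W_0$, while $W(D)$ and $W(\tilde D)$ are disjoint from it.

Let $Z$ be the set of elements of $W_0$ with fixed space of dimension at least $2$. It consists of the identity, the $24$ reflections, and the classes $2A_1$, $B_2$, $A_1\tilde A_1$ of sizes $18,36,72$. So $|Z|=151$, and $Z$ has measure $151/16>8$. It is contained in both $W(P_1)$ and $W(P_4)$.

**Lemma 3.3.** *Let $x\in G$. Either $H(x)\subseteq W_0$, or $H(x)\cap Z=\emptyset$ and $H(x)\setminus W_0$ lies in one of*
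$$\begin{gathered}a_1\cup a_2,\quad a_3\cup a_4,\quad b_1\cup b_2,\quad b_3\cup b_4,\\ a_4\cup b_4\cup W_3,\quad a_2\cup t_1\cup t_3,\quad b_2\cup t_1\cup t_3.\end{gathered}\tag{2}$$

*Proof.* Let $x=su$ be the Jordan decomposition. In the connected group $C_X(s)$, choose a $\sigma$-stable Borel subgroup containing $u$, and a $\sigma$-stable maximal torus $T_w$ inside it. Then $C_X(s)=X(\Psi)$, and $w$ preserves $\Psi$ and a positive system $\Psi^+$. As $p=2$, the system $\Psi$ is a Levi subsystem or $A_2\tilde A_2$ (see [Sh]).

If $\lambda\neq0$ is a $w$-fixed vector which is dominant for $\Psi^+$, then $x$ lies in the $\sigma$-stable parabolic subgroup defined by the roots $\alpha$ with $(\alpha,\lambda)\ge0$.

*Case 1: $\Psi$ contains a long root $\alpha$ orthogonal to a short root $\beta\in\Psi$.* The vectors $\alpha,\ \alpha+2\beta,\ \alpha+\beta,\ \beta$ define parabolic subgroups of types $P_1,\dots,P_4$. This is seen from the pair $(e_1+e_2,e_3)$, to which $(\alpha,\beta)$ is conjugate.

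If $\Psi$ is reducible, take for $\alpha,\beta$ the highest roots of its two components. The four vectors are then dominant and $w$-fixed. Otherwise $\Psi$ is $B_3$, $C_3$ or $F_4$, and $w$ fixes its span pointwise, so we may replace each vector by a dominant $W(\Psi)$-conjugate.

Hence $x\in P_i$ for all $i$. So $H(x)$ avoids $Z$, and $H(x)\setminus W_0\subseteq a_4\cup b_4\cup W_3$.

*Case 2: $\Psi=B_2$.* Here $w$ fixes $\Psi$ pointwise. The short roots of $\Psi$ lie in one frame, and so do its long roots. Thus $x\in B$ and $x\in C$, giving $H(x)\subseteq W_3$.

*Case 3: all roots of $\Psi$ have the same length.* By symmetry, assume that $\Psi$ is empty or is a long $A_1$ or $A_2$, and that $w\notin W_b$ if $\Psi=\emptyset$. Then $x\in D$ if $\pi(w)$ has order $3$, and $x\in B$ otherwise.

If $\Psi\neq\emptyset$, then $w$ fixes the highest root of $\Psi$, and hence its frame. So $w\in W_0\cup W_a$ and $x\in P_1$. In particular $w\in W_3$ forces $\Psi=\emptyset$. In that event $x\in D$ and $x\in\tilde D$, whence $H(x)\subseteq W_0$.

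Now let $w\in W_0\cup W_a$. If $\Psi$ is $\emptyset$ or $A_1$, then $w$ stabilizes a $C_4$ containing $\Psi$, so $x\in C$. Thus $H(x)$ always avoids $Z$. There are three possibilities.

- $w\in W_a$. Then $w$ stabilizes an $A_2\tilde A_2$ containing $\Psi$. For $\Psi=A_1$, this is because the roots fixed by $w$ are fixed by its $3$-part $\tilde c$. So $x$ lies in $D$ and in some $R_\pm$, and $H(x)\setminus W_0$ lies in $b_1\cup b_2$ or $b_3\cup b_4$.
- $w\in W_0$ and $\Psi\ne A_2$. Then $x$ lies in $B$ and $C$, so $H(x)\subseteq W_3$.
- $w\in W_0$ and $\Psi=A_2$. Then $x$ lies in $B$, $P_1$ and some $R_\pm$. So $H(x)$ lies in $a_4\cup t_2\cup t_3$ or $a_2\cup t_1\cup t_3$. ∎

**Lemma 3.4.** *Each of $W_0$, $a_3\cup a_4$, $b_1\cup b_2$, $b_3\cup b_4$ and $a_2\cup t_1\cup t_3$ is contained in $H(x)$ for some $x\in G$.*

*Proof.* As $q$ is large, each $(T_w)_\sigma$ contains an element $x$ with $x^6$ regular. If $x\in K$, then $x^6\in K^\circ$, so $w\in W(K)$. By the table, taking $w$ in $t_3,b_2,a_3,a_2$ gives the first four sets, in order.

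For the last set, let $\Psi$ be the long $A_2$ and $w=-r$. The derived group of $X(\Psi)$ has fixed points $\mathrm{SU}_3(q)$. Choose a $\sigma$-fixed element $s$ in the central torus of $X(\Psi)$ with $C_X(s^3)=X(\Psi)$. Choose $u\in\mathrm{SU}_3(q)$ of order $4$, and put $x=su$. By the table, it suffices to show that $x$ lies in none of $D,R_+,P_2,C,\tilde D$.

Suppose that $x\in K$, one of these subgroups. Since $s$ has odd order, $s^3\in K^\circ$. So $s^3$ lies in a $\sigma$-stable maximal torus of $K^\circ$. This torus lies in $X(\Psi)$, so its type is $-1$, $-r$ or $-c$.

None of these types belongs to $W(D)$. By their eigenvalues, none is conjugate into $W(A_2\tilde A_2)$. This excludes $D$, $R_+$ and $P_2$.

If $K$ is $C$ or $\tilde D$, then $u\in K^\circ$, and being unipotent, $u\in C_{K^\circ}(s^3)^\circ$. The roots of this group lie in $\Psi$. Nonproportional long roots of $K^\circ$ are orthogonal, so the group has semisimple rank at most $1$. Hence $u^2=1$, a contradiction. ∎

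*Proof of Theorem 3.2.* We apply Theorem 2.1. The five sets in Lemma 3.4 are disjoint, of measures $32,8,8,8,13$. This gives the lower bounds.

A union of $j$ sets from (2) has measure at most $8j+5$. Indeed, each set has measure at most $8$ outside $W_3$. If $a_4\cup b_4\cup W_3$ is used, the total is at most $12+8(j-1)$. Otherwise it is at most $13+8(j-1)$.

Let $|A|\le k$. If $H(x)\subseteq W_0$ for some $x\in A$, then $\bigcup_{x\in A}H(x)$ has measure at most $32+8(k-1)+5$. If not, the union avoids $Z$, and its measure is less than $24+8k+5$. Both bounds equal $8k+29$. ∎

## 4. Classical groups of bounded rank

For $q$ even, every element of $\mathrm{Sp}_{2m}(q)$ lies in a conjugate of $\mathrm O^+_{2m}(q)$ or $\mathrm O^-_{2m}(q)$ [Dy]. The set $W(\mathrm O^\varepsilon_{2m})$ consists of the types of sign $\varepsilon$.

### 4.1. Symplectic groups in even characteristic

**Theorem 4.1.** *Let $G=\mathrm{Sp}_4(q)$ with $q\ge8$ even. Then $\mathbf P_k(G)\le k/4+O(1/q)$, and*
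$$\mathbf P_1(G)\ge\frac{q^2}{4(q^2+1)}+\frac1{2q^2}>\frac14.$$

*Proof.* Let $\chi(w)$ be the sign of $w$, and let $\chi'(w)$ be the sign of its underlying permutation. The sets $W(\mathrm O_4^\pm)$ are the fibres of $\chi$. A graph automorphism sends $\mathrm O_4^\pm(q)$ to $\mathrm{Sp}_2(q)\wr2$ and $\mathrm{Sp}_2(q^2).2$, which give the fibres of $\chi'$. Every $x$ lies in a subgroup from each pair. So $H(x)$ lies in a fibre of $(\chi,\chi')$, which has measure $1/4$. The upper bound follows.

Let $\lambda$ have order $q+1$, and let $x$ have eigenvalues $\lambda^{\pm1},\lambda^{\pm2}$. We go through the maximal subgroups of $G$ [BHR, Table 8.14].

- The only proper nonzero $x$-invariant subspaces are two nondegenerate planes. This excludes the parabolic subgroups.
- The unique quadratic form preserved by $x$ has plus type. This excludes $\mathrm O_4^-(q)$.
- The traces $\lambda+\lambda^{-1}$ and $\lambda^2+\lambda^{-2}$ are distinct elements of $\mathbb F_q$, and $x$ has odd order. This excludes $\mathrm{Sp}_2(q^2).2$.
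- As $q\ge8$, the set of eigenvalues is not stable under $z\mapsto z^{q_0}$ for any proper subfield $\mathbb F_{q_0}$. This excludes subfield subgroups.
- The order of $\mathrm{Sz}(q)$ is prime to $q+1$.

Only $\mathrm O_4^+(q)$ and $\mathrm{Sp}_2(q)\wr2$ remain, both isomorphic to $\mathrm{SL}_2(q)\wr2$. They contain no nontrivial element of order dividing $q^2+1$. Such elements have proportion $q^2/(4(q^2+1))$ in $G$.

Each of the two subgroups has a single class of elements of order $4$. Both contain $\mathrm O_2^-(q)\wr2$, which has such elements, so they meet the same $G$-class. But $G$ has two classes of elements of order $4$, each with centralizer of order $2q^2$ [En]. The second class contributes $1/(2q^2)$. ∎

**Lemma 4.2.** *Let $q$ be even and $m\ge3$. Then $\mathbf P_1(\mathrm{Sp}_{2m}(q))\ge5/16+O(1/q)$, with equality if $m=4$.*

*Proof.* Let $x$ have order $q^m+1$. By [GM, §5.7(ii)], $H(x)$ contains every type of sign $+$ with a part of length $1$. These have measure $(1-d_m)/2\ge5/16$.

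Now let $m=4$ and let $x$ be arbitrary. Then $H(x)$ lies in one coset of $W(D_4)$. It suffices to find a subgroup $K$ containing $x$ such that $W(K)$ covers at least $3/8$ of each coset. The following subgroups qualify.

- The stabilizer of a line contains the types with a part $1^+$. Their proportion is at least $1/2-1/8$, by Bonferroni's inequality.
- The stabilizer of a nondegenerate plane gives $5/8$.
- $\mathrm{Sp}_4(q)\wr2$ gives $5/12$.
- $\mathrm{Sp}_4(q^2).2$ gives $3/8$.

Suppose that $x=su$ lies in none of the first three. Then $x$ has no eigenvalue in $\mathbb F_q$, and the natural module is orthogonally indecomposable. So $s+s^{-1}$ generates a field of self-adjoint maps, of degree $1$, $2$ or $4$ over $\mathbb F_q$.

If the degree is even, then $x\in\mathrm{Sp}_4(q^2)$. Otherwise $C_G(s)=\mathrm{GU}_4(q)$, in which $s$ is scalar and $u$ is a single Jordan block. In characteristic $2$ such a block is conjugate into $\mathrm{GU}_2(q)\wr2$. Then $x\in\mathrm{Sp}_4(q)\wr2$, contrary to assumption. ∎

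### 4.2. Orthogonal groups of plus type

**Lemma 4.3.** *If $m\ge4$ is even, then $\mathbf P_1(\mathrm P\Omega^+_{2m}(q))\ge1/3+O(1/q)$.*

*Proof.* Take the element $x_3$ of type $((m-2)^-,2^-)$ from [GM, §5.4]. By [GM, §5.7(iii)], a type outside $H(x_3)$ has a part $2^-$, or has parts $1^+$ and $1^-$, or has all parts even. So $H(x_3)$ contains every type without a part $2^-$ which has exactly one part of length $1$, or exactly two of equal sign.

For $m=4$, the types $(3^+,1^+)$ and $(3^-,1^-)$ already have total measure $1/3$. For $m\ge6$, note that the signs of any proper subset of the cycles are independent and uniform. A union bound over the negative $2$-cycles gives
$$\mu(H(x_3))\ge d_{m-1}-\frac{d_{m-3}}4+\frac{d_{m-2}}4-\frac{d_{m-4}}{16}\ge\frac{11}{30}-\frac3{32}+\frac{11}{120}-\frac1{32}=\frac13.\qquad∎$$

## 5. Groups of Lie type of large rank

Fix $q$ and let $m\to\infty$. Let $G$ be $\Omega_{2m+1}(q)$ with $q$ odd or $\mathrm{Sp}_{2m}(q)$ with $q$ even, with natural module $V$. Let $R^\varepsilon$ be the set of elements preserving a nondegenerate hyperplane, respectively a quadratic form, of type $\varepsilon$. We write $\Pr$ for proportions in $G$.

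The proofs of [GM, Theorems 8.6 and 8.12] provide elements $x^+,x^-$ with the following property. Up to a set of proportion $o(1)$, the elements failing to invariably generate with $x^\varepsilon$ are those of $R^\varepsilon$. Therefore
$$\mathbf P_1(G)\ge1-\min_\varepsilon\Pr(R^\varepsilon)-o(1),\qquad \mathbf P_2(G)\ge1-\Pr(R^+\cap R^-)-o(1).\tag{3}$$

### 5.1. Orthogonal groups in odd dimension

**Lemma 5.1.** *For $G=\Omega_{2m+1}(q)$ with $q$ odd, we have $\mathbf P_1(G)\ge17/48-o(1)$ and $\mathbf P_2(G)\ge7/12-o(1)$.*

*Proof.* Let $E_\pm$ be the eigenspaces of $y\in G$ for $\pm1$. An isometry has determinant $(-1)^j$, where $j$ is the codimension of its fixed space. Applied to $y$ and $-y$, this shows that $\dim E_+$ is odd and $\dim E_-$ is even.

Let $F$ be the event that $\dim E_+=1$ and $E_-=0$. Let $F_0\subseteq F$ be the event that moreover $E_+$ is singular. An element of $F$ lies in at most one of $R^\pm$, and an element of $F_0$ lies in neither. By (3), it suffices to show that
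$$\Pr(F)\ge7/12,\qquad \Pr(F)+\Pr(F_0)\ge17/24.$$

Over any subgroup, the mean of $|E_+|$ is the number of orbits on $V$, and the mean of $|E_-|$ is the number of orbits closed under negation. For $G$ both means equal $q+1$, by Witt's lemma. Markov's inequality for $|E_+|-q$ and $|E_-|-1$ gives
$$1-\Pr(F)\le\frac1{q^3-q}+\frac q{q^2-1}.$$
For $q\ge5$ this is at most $13/60$, which suffices. For $q=3$ it equals $5/12$.

It remains to show that $\Pr(F_0)\ge1/8$ when $q=3$. For the stabilizer of a nonzero singular vector, the two means are $q^2+q=12$ and $q+1=4$. So $F$ has probability at least $1-9/24-3/8=1/4$ in this stabilizer. Now $G$ is transitive on nonzero singular vectors, and each element of $F_0$ fixes exactly two of them. Hence $\Pr(F_0)\ge1/8$. ∎

### 5.2. Symplectic groups in even characteristic

Put $z=1/q$ and $(z)_j=\prod_{i=1}^j(1-z^i)$. The distribution of $\dim C_V(g)$ in classical groups was found by Rudvalis and Shinoda [RS]; see also [NP]. We need a version which records the quadratic form.

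**Lemma 5.2.** *Let $Q$ be a nondegenerate quadratic form on $V=\mathbb F_q^n$, with $n$ even, and fix $k\ge0$. As $n\to\infty$, the proportion of $g\in\mathrm O(Q)$ with $C_V(g)$ totally singular of dimension $k$ tends to*
$$\frac12\prod_{i\ge1}(1+z^i)^{-1}\cdot\frac{z^{k^2}}{(z)_k}.$$

*Proof.* Let $s_j(Y)$ count the totally singular $j$-subspaces of $Y$. The standard formulas give
$$s_j(V)=O\big(q^{j(n-j)-j(j+1)/2}\big)$$
uniformly in $j$. For fixed $j$, they give $s_j(V)\sim q^{j(n-j)-j(j+1)/2}/(z)_j$.

Fix a totally singular $k$-space $U$, and put $Y=U^\perp$ and $d=n-k$. By Wall's parametrization [Ta, Chapter 11], the elements $g$ with $C_V(g)=U$ correspond bijectively to the nondegenerate bilinear forms $\chi$ on $Y$ with $\chi(v,v)=Q(v)$ for all $v$. Without the nondegeneracy condition, these forms make up a coset of the $q^{d(d-1)/2}$ alternating forms.

Choose $\chi$ at random in this coset. For a $j$-space $J\le Y$, the probability that $\chi(J,Y)=0$ is $q^{-j(d-j)-j(j-1)/2}$ if $J$ is totally singular, and zero otherwise. By Möbius inversion on subspaces, $\chi$ is nondegenerate with probability
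$$\sum_{j\ge0}(-1)^jq^{-j(d-j)}s_j(Y).$$

Since $s_j(Y)\le s_j(V)$, the $j$th term is $O(q^{jk-j(j+1)/2})$. For fixed $j$, almost all $j$-subspaces of $Y$ embed in the nondegenerate space $Y/U$, and their images are equidistributed. So the $j$th term tends to $(-1)^jz^{j(j+1)/2}/(z)_j$. By dominated convergence and Euler's identity, the sum tends to $\prod_{i\ge1}(1-z^i)$.

Finally, multiply by $q^{d(d-1)/2}s_k(V)$ and divide by $|\mathrm O(Q)|\sim2q^{n(n-1)/2}\prod_{i\ge1}(1-z^{2i})$. ∎

*Proof of Theorem 1.3.* Suppose that $g\in G$ preserves $Q$, of type $\varepsilon$. The forms preserved by $g$ are then $Q+(v,\cdot)^2$ with $v\in C_V(g)$. Such a form has type $\varepsilon$ exactly when $Q(v)$ has trace zero to $\mathbb F_2$. Rescaling $v$, we see that $g\notin R^{-\varepsilon}$ exactly when $C_V(g)$ is totally singular.

Counting pairs $(g,Q)$ gives
$$\Pr(R^\varepsilon\setminus R^{-\varepsilon})=\frac1{|\mathrm O(Q)|}\sum_{\substack{g\in\mathrm O(Q)\\ Q(C_V(g))=0}}q^{-\dim C_V(g)}.$$
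The terms with $\dim C_V(g)>k$ contribute at most $q^{-k}$. By Lemma 5.2, the limit is
$$\frac12\prod_{i\ge1}(1+z^i)^{-1}\sum_{k\ge0}\frac{z^{k^2+k}}{(z)_k}.$$
This equals $\rho(q)$ by the second Rogers–Ramanujan identity. (Fulman [Fu] earlier connected these identities with finite general linear groups.)

Since $G=R^+\cup R^-$, we obtain $\Pr(R^\varepsilon)\to1-\rho(q)$ and $\Pr(R^+\cap R^-)\to1-2\rho(q)$. The lower bounds follow from (3). For the upper bounds, every $x$ lies in some $R^\varepsilon$, and no two elements of $R^\varepsilon$ invariably generate. ∎

## 6. Proof of Theorems 1.1 and 1.2

We use the following, from [GM, Theorem 1.5] and the proof of [GM, Theorem 4.1].

**Theorem 6.1.** *Let $G$ be simple with $|G|\to\infty$.*

- *(a) If $G$ has fixed Lie type and is not $G_2(3^a)$, then $\mathbf P_\ell(G)\to1$. Here $\ell=6$ for $F_4(2^a)$; $\ell=4$ for $\mathrm{Sp}_{2m}(2^a)$ and for $\mathrm P\Omega^+_{2m}(q)$ with $m$ even; and $\ell=3$ otherwise.*
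- *(b) If $G$ is alternating, or classical of rank tending to infinity, then $\mathbf P_2(G)\to1$, provided that $q\to\infty$ in the two families of Section 5.*
- *(c) If $G=G_2(3^a)$, then $\mathbf P_2(G)$ and $\mathbf P_{\rm inv}(G,G)$ tend to $1/2$.*
- *(d) In the two families of Section 5, with $q$ fixed, $\mathbf P_{\rm inv}(G,G)$ is bounded away from $1$.*

Every sequence of simple groups with $|G|\to\infty$ has a subsequence falling under one of these cases.

*Proof of Theorem 1.1.* Part (1) is contained in Theorem 4.1. For part (2), we bound $\liminf\mathbf P_1(G)$ in each case.

In (a), inequality (1) gives $1/3$ when $\ell=3$. Theorem 3.2 and Lemmas 4.2 and 4.3 give $4/9$, $5/16$ and $1/3$ for the remaining families other than $\mathrm{Sp}_4(2^a)$. In (b), inequality (1) gives $1/2$. In (c), Lemma 3.1 gives $5/12$. In (d), Lemma 5.1 and Theorem 1.3 give $17/48$ and $\rho(q)$, both greater than $5/16$.

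The equality for $\mathrm{Sp}_8(2^a)$ is in Lemma 4.2. Parts (1) and (2) imply the first sentence of the theorem. ∎

*Proof of Theorem 1.2.* For part (2), only cases (a) and (b) occur. Unless $G=F_4(2^a)$, we have $\mathbf P_4(G)\to1$, so (1) gives $\mathbf P_k(G)\ge\min(k/4,1)-o(1)$. This is at least $c_k-o(1)$. Theorem 3.2 and Theorem 6.1(a) cover $F_4(2^a)$. The equalities follow from Theorems 4.1 and 3.2.

For part (1), we have just seen that $\mathbf P_2(G)\ge1/2-o(1)$ in cases (a) and (b). The same holds in (d), by Lemma 5.1 and Theorem 1.3. Case (c) gives equality for every $k\ge2$. ∎

**Remark 6.2.** In $M_{12}$ we use the class names and maximal subgroups of [At].

- Every class except $10A$ meets a subgroup $M_{11}$ or $\mathrm{PSL}_2(11)$. All these subgroups meet $5A$, $11A$ and $11B$.
- Every class except $11A,11B$ meets a subgroup $M_{10}{:}2$ or $2\times S_5$. All these subgroups meet $10A$.
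- The subgroups $M_8.S_4$ and $4^2{:}D_{12}$ contain Sylow $2$-subgroups, and meet $3A,6B$ and $3B,6A$ respectively.
- The subgroup $A_4\times S_3$ meets $3A,3B,6A,6B$.

So an invariably generating pair must have orders $10$ and $11$. Such a pair exists by [GuM, KLS], and hence $\mathbf P_1(M_{12})=\max(1/10,2/11)=2/11$.

## 7. Proof of Theorem 1.4

Alternating groups and groups of bounded rank are covered by the results recalled in Subsection 1.1. So let $G$ be $\mathrm{SL}_n(q)$, $\mathrm{SU}_n(q)$, $\mathrm{Sp}_n(q)$ or $\Omega^\varepsilon_n(q)$, with $n$ large. Put $\hat G=\mathrm{SO}_n^\varepsilon(q)$ if $G$ is orthogonal and $q$ is odd, and $\hat G=G$ otherwise. All estimates are uniform in $q$.

### 7.1. Merging short cycles

The types of maximal tori of $\hat G$ are partitions of $N=n$ in the first two cases, and signed partitions of $N=\lfloor n/2\rfloor$ otherwise. Let $\mu$ be their distribution in the Weyl coset. Let $T_\nu\le\hat G$ be a torus of type $\nu$; if there are two classes of that type, choose one at random.

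The torus $T_\nu$ preserves a decomposition of the natural module into spaces $V_a$, one for each part $a$, together with a fixed line in odd orthogonal groups [GM, §5.3]. The space $V_a$ has dimension $a$ in the first two cases and $2a$ otherwise. When there is a form, the $V_a$ are nondegenerate and mutually orthogonal. In orthogonal groups, $V_a$ has the sign of its part.

The eigenvalues of $t\in T_\nu$ on $V_a$ are $\zeta^{q^i}$ (linear case), $\zeta^{(-q)^i}$ (unitary case) or $\zeta^{\pm q^i}$ (otherwise), for $0\le i<a$. Here $\zeta$ lies in a cyclic group of order $q^a\pm1$. For $a\ge2$, call $t$ *generic at $a$* if $\zeta^{q^j\pm1}\ne1$ for $1\le j<a$ and both signs. The eigenvalues on $V_a$ are then distinct, differ from $1$, and differ from those on $V_b$ for every $b<a$.

Given integers $K,L$, call $\nu$ *tame* if its parts longer than $K$ have distinct lengths, and its other parts have total length at most $L$. For tame $\nu$ and $N>L$, form $\nu^*$ by merging all parts of length at most $K$ into the longest part, multiplying the signs. The parts of $\nu^*$ have distinct lengths, all greater than $K$.

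**Lemma 7.1.** *For each $\eta>0$ there are $K,L,C$ such that, whenever $N>L$:*

1. *a $\mu$-random type is tame with probability at least $1-\eta$;*
2. *if $\nu$ is tame, a random element of $T_\nu$, or of $T_\nu\cap G$, is generic at all parts longer than $K$ with probability at least $1-\eta$;*
3. *$\mu\{\nu\text{ tame}:\nu^*=\kappa\}\le C\mu(\kappa)$ for every $\kappa$.*

*Proof.* For (2), note that $\gcd(q^a\pm1,q^j\pm1)\le q^{a/2}+1$ for $1\le j<a$. So at most $2a(q^{a/2}+1)$ values of $\zeta$ are not generic. Also $\zeta$ is uniform in a subgroup of index at most $q+1$. The probability of failure at $a$ is therefore $O(a2^{-a/2})$. The sum over $a>K$ is below $\eta$ if $K$ is large.

For (1), the expected number of pairs of cycles of equal length greater than $K$ is at most $1/(2K)$. The expected total length of the cycles of length at most $K$ is at most $K$. Choose $K$, and then $L$, large.

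For (3), the probability of a cycle type is at most the reciprocal of the product of its parts, with equality for distinct parts. Hence $\mu(\nu)\le(1+L)\mu(\nu^*)$, and this remains true with signs. Moreover $\nu$ is determined by $\nu^*$ and its short parts, for which the number of choices is bounded in terms of $L$. ∎

### 7.2. Four elements

By [PPR], with probability at least some absolute $c_0>0$, four random permutations of $N$ points have no common fixed-set size in $(0,N)$. Let $\mathcal B$ be the set of quadruples of types with this property. For symplectic groups and odd orthogonal groups, require also that the first two types have opposite signs. Then $\mu^4(\mathcal B)\ge c_0/2$.

Apply Lemma 7.1 with $\eta=c_0/16$. Merging preserves the sign of a type and creates no new subsums, so it maps the tame quadruples in $\mathcal B$ into $\mathcal B$. Hence the quadruples in $\mathcal B$ in which each type has parts of distinct lengths greater than $K$ have measure at least $c_0/(4C^4)$.

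Discard those whose first type has all parts even or, in the signed case, all signs positive. This costs $O(N^{-1/2})$. For large $N$, the remaining set $\mathcal B^*$ has measure at least an absolute constant $c_1>0$.

Say that $y\in G$ *has type $\kappa$* if it is $\hat G$-conjugate to an element of $T_\kappa$ which is generic at every part. Such an element has distinct eigenvalues, so it lies in a unique maximal torus. There are $\mu(\kappa)|\hat G|/|T_\kappa|$ maximal tori of type $\kappa$. By Lemma 7.1(2), each type $\kappa$ occurring in $\mathcal B^*$ therefore has proportion at least $\mu(\kappa)/2$ in $G$. So random elements $y_1,\dots,y_4$ have types in $\mathcal B^*$ with probability at least $c_1/16$.

With probability $1-o(1)$, the element $y_1$ lies in no irreducible maximal subgroup, apart from the orthogonal subgroups of $\mathrm{Sp}_n(2^a)$. This is [FG, Theorem 1.2]; for elements with distinct eigenvalues, see also [McK, §2].

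Suppose that both events hold, and that conjugates of the $y_i$ lie in a maximal subgroup $M$. Since $y_1$ and $y_2$ have opposite signs in the relevant cases, $M$ is neither an orthogonal subgroup of $\mathrm{Sp}_n(2^a)$ nor a hyperplane stabilizer in an odd orthogonal group. So $M$ stabilizes a proper nonzero subspace $U$. When there is a form, we may take $U$ nondegenerate or totally singular. (A nonsingular line in even characteristic is excluded, as $y_1$ fixes no line there.)

For each $y_i$, the space $U$ is a sum of irreducible constituents. If $G$ is linear or $U$ is nondegenerate, then $U$ or $U^\perp$ is a sum of spaces $V_a$. This gives a common subsum in $(0,N)$.

If $U$ is totally singular, it is a sum of halves of spaces $V_a$, whose parts are even in the unitary case and positive otherwise. This again gives a common subsum, and it is less than $N$ by our condition on the first type.

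Both cases contradict the definition of $\mathcal B$. So the $y_i$ invariably generate with probability at least $c_1/16-o(1)$, proving part (1).

### 7.3. Three elements

We use two known facts.

**(A)** If $\nu$ has law $\mu$ and $t$ is uniform in $T_\nu$, then the class of $t$ is distributed as the class of the semisimple part of a uniform element of $\hat G$. Indeed, the trivial character is the average of the Deligne–Lusztig characters $R_{T_w}(1)$, and Lusztig restriction is ordinary restriction on class functions depending only on semisimple parts [DM, 12.7 and 12.13].

**(B)** For every $M$ and $\delta>0$ there is $k_0$ such that, for large $N$, three random permutations have at least $M$ common fixed-set sizes in $[1,k_0]$ with probability at least $1-\delta$ [EFG, §3].

Call three types *linked* if, for some $1\le k\le k_0$, each has a subpartition of total length $k$ and, in the signed case, of sign $+$.

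Given $M$ common sizes, choose sets of cycles realizing them. With independent uniform signs, the $M$ events that all three chosen sets have sign $+$ have probability $1/8$ and are pairwise independent. By Chebyshev's inequality, one of them occurs with probability at least $1-7/M$. Prescribing the three total signs, as in even orthogonal groups, multiplies the failure probability by at most $8$. So three $\mu$-random types fail to be linked with probability at most $\delta+56/M$. (A signed form of (B) also appears in [McK].)

Fix $\eta>0$ and take $K,L,C$ from Lemma 7.1. Choose $M,\delta$ with $C^3(\delta+56/M)\le\eta$. By (A), we may couple random elements $y_1,y_2,y_3\in\hat G$ with independent pairs $(\nu_i,t_i)$, so that $t_i$ is conjugate to the semisimple part of $y_i$. Outside an event of probability at most $7\eta$:

- each $\nu_i$ is tame;
- each $t_i$ is generic at all parts longer than $K$;
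- the types $\nu_i^*$ are linked.

The longest part of $\nu_i^*$ has length at least $\sqrt N>k_0$. So the linking subpartition consists of parts of $\nu_i$ longer than $K$. The corresponding spaces $V_a$ are sums of eigenspaces of $t_i$. After conjugating, they are therefore preserved by $y_i$.

Thus $y_1,y_2,y_3$ preserve proper subspaces of the same dimension. These are nondegenerate if there is a form, and of plus type in orthogonal groups. Such subspaces form a single $G$-orbit.

Since $|\hat G:G|\le2$, three random elements of $G$ invariably generate with probability at most $56\eta$ when $N$ is large. This proves part (2). ∎
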